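\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\newcommand{\eps}{\varepsilon}
\title{On the path-pairability of hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Csaba, Faudree, Gy\'arf\'as, Lehel and Schelp conjectured in 1992 that every hypercube of odd dimension is \emph{path-pairable}: however its vertices are matched up, the pairs can be linked by edge-disjoint paths. We prove the conjecture in all sufficiently large dimensions.
\end{abstract}

\section{Introduction}

A graph of even order is \emph{path-pairable} when each partition of its vertex set into pairs can be realized by edge-disjoint paths, one between the members of every pair. The property goes back to work of Csaba, Faudree, Gy\'arf\'as, Lehel and Schelp~\cite{CS} on communication networks. Much of the later literature concerns sparse graphs with this property. Faudree, Gy\'arf\'as and Lehel~\cite{FGL} showed that on $n$ vertices they have maximum degree $\Omega(\log n/\log\log n)$, and Gir\~ao, M\'esz\'aros, Popielarz and Snyder~\cite{GMPS} bounded their diameter in terms of their number of edges. Cartesian products have been the main source of examples~\cite{KKL,Me}. In particular, Gy\H{o}ri, Mezei and M\'esz\'aros~\cite{GMM} proved that all powers of $K_t$ are path-pairable once $t$ exceeds an absolute constant. The powers of $K_2$, the hypercubes $Q_d$, are the subject of the following conjecture.

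\begin{conj}[\cite{CS}]\label{conj}
The hypercube $Q_d$ is path-pairable for every odd $d$.
\end{conj}

This is known for $d=1,3$, and is recorded as open for $d\ge5$ in~\cite{GMM,Me}. The statement is false for even $d$~\cite{F}. The closest result we know of is due to Gu and Tamaki~\cite{GT}: the pairs can always be joined by paths that fall into four edge-disjoint families. The conjecture leaves no room for waste, since the antipodal pairing needs every one of the $d2^{d-1}$ edges.

\begin{thm}\label{main}
There is a $d_0$ such that $Q_d$ is path-pairable for every odd $d\ge d_0$.
\end{thm}

We start from the idea of Valiant and Brebner~\cite{VB}. If the two members of each pair walk to a common random vertex, then every edge is used once in expectation. In $o(d)$ of the directions we arrange these walks into Bene\v{s} networks~\cite{Be}, which we call routers. A router allows a walk to take certain steps in any one of many parallel layers. We make all the other steps edge-disjoint without changing the expected use of any edge. The leftover edges are therefore very evenly spread, and after some exact corrections the routers use them up. This is an absorption argument in the spirit of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}.

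\subsection{The Cut-Condition}

By the edge-isoperimetric inequality, a set $X$ of at most half the vertices of a hypercube sends at least $|X|$ edges to its complement. The max-flow min-cut theorem turns this into the following statement.

\begin{lemma}\label{flow}
If $g:Q_k\to\mathbb Z$ has sum zero and $|g|\le E$, then $g$ is the net outflow of an integer flow carrying at most $E$ along each edge.
\end{lemma}

We also use that a real flow with integer net outflows can be rounded to an integer flow with the same outflows, changing each value by less than one.

\subsection{Organization and Notation}

Section~\ref{sec:tools} contains two general lemmas. Section~\ref{sec:router} builds the routers, Section~\ref{sec:layer} treats a single layer, and Section~\ref{sec:plan} decides where each walk enters the routers. We prove Theorem~\ref{main} in Section~\ref{sec:proof} and list some questions in Section~\ref{sec:final}.

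For a set $X$ of directions let $Q_X=\mathbb F_2^X$. We identify directions, and sets of directions, with vectors. An \emph{$X$-fibre} is a subcube obtained by fixing the coordinates outside $X$.

Throughout, $d$ is odd and large. We write $x\lesssim y$ if $x\le d^Cy$ for an absolute constant $C$, and $\tilde O(y)$ for a quantity of absolute value $\lesssim y$. Let $C_0$ be a constant much larger than all these exponents; the constants in $O(\cdot)$ may depend on it. Put
\[
\delta_4=d^{-C_0},\qquad \delta_k=\delta_{k+1}^{10}\quad(0\le k\le3),\qquad \iota=\lceil3\log_2(1/\delta_0)\rceil,\qquad p=2\iota,\qquad P=2^p .
\]
Let $q$ be the power of $2$ with $\log^{20}d\le q<2\log^{20}d$, and put
\begin{gather*}
\eps=3/q,\qquad \Delta=\lceil8d/q\rceil,\qquad T=40\Delta,\qquad M=200,\qquad m=q^{30},\qquad \ell=\lceil\log^2d\rceil,\\
2^s=q^{12},\qquad h=2^{s-1},\qquad r=q^8,\qquad n=\lceil2Mm(h+2r)/(1-\eps)\rceil .
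\end{gather*}

By Bernstein's inequality, for $0<\eta\le1$ a sum of independent variables in $[0,u]$ with mean $\mu$ differs from $\mu$ by at most
\begin{equation}\label{bern}
\eta\mu+ud^3/\eta
\end{equation}
with probability at least $1-e^{-d^2}$. We take union bounds over $2^{O(d)}$ such events without comment, and write \emph{w.v.h.p.} when the total failure probability is at most $e^{-d^{3/2}}$.

\section{Rounding and filling}\label{sec:tools}

The proof of our first lemma combines Harvey's discrepancy argument~\cite{Ha} with repeated halving, as in~\cite{Al,LSV}.

\begin{lemma}\label{round}
Let $X_1,\dots,X_k$ be finitely supported random vectors with entries in $[0,1]$ and $\|X_j\|_1\le D$, where $D\ge2$. Let $\mu=\sum_j\mathbb EX_j$, and fix $\eta_y\in[1/D,1]$ for each coordinate $y$. Then the $X_j$ can be coupled so that, with certainty,
\[
\Big|\sum_jX_j(y)-\mu(y)\Big|\le\eta_y\mu(y)+O(\eta_y^{-1}\log D)\qquad\text{for all }y.
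\]
\end{lemma}

\begin{proof}
Let $\Lambda=20\log D$. We first show that vectors $a_j$ with entries in $[-1,1]$ and $\|a_j\|_1\le2D$ can be signed so that
\[
\Big|\sum_j\pm a_j(y)\Big|\le2\eta_y\sum_j|a_j(y)|+4\Lambda/\eta_y\qquad\text{for all }y.
\]
Choose random signs. Given $y$ and $t\ge0$, suppose that $u\ge1$ of the numbers $|a_j(y)|$ lie in $(2^{-t-1},2^{-t}]$. Call it a bad event if their signed sum exceeds $2^{-t}(\eta_yu+(t+1)\Lambda/\eta_y)$ in absolute value, and give this event the weight $x=2e^{-(t+1)\Lambda}$. By Hoeffding's inequality its probability is at most $xe^{-\eta_y^2u/2}$. Each sign occurs in at most $2^{t+2}D$ events with a given $t$, so the events involving it have total weight at most $1/(4D^2)$. The local lemma gives a signing with no bad event, and we sum over $t$.

By approximation we may assume that each $X_j$ is uniform on a list of length $2^H$. When the lists have length $2^t$, pair up the entries of each list and sign the differences, with $2^{-t/2}\eta_y/10$ and $10\cdot2^tD$ in place of $\eta_y$ and $D$. This splits each list into two halves. Toss one fair coin to decide whether to keep all the first halves or all the second halves. The current total mean $\mu'(y)$ changes by at most
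\[
2^{-t/2}\big(\eta_y\mu'(y)/5+O((t+\log D)/\eta_y)\big).
\]
Summing over $t$ gives the bound, and each entry survives with probability $2^{-H}$.
\end{proof}

We shall always have $\log D=O(\log d)$, and we rescale coordinates as needed.

Write $[u,v]$ for the indicator of the arc from $u$ to $v$. A \emph{flip} is a function on the arcs of a hypercube of the form
\[
\partial(v;i,j)=[v,v+i]+[v+i,v+i+j]-[v,v+j]-[v+j,v+i+j].
\]
Note that $\partial(v;j,i)=-\partial(v;i,j)$, and that
\begin{equation}\label{digon}
\partial(v;i,j)+\partial(v+i;i,j)=[v,v+i]+[v+i,v]-[v+j,v+i+j]-[v+i+j,v+j].
\end{equation}

\begin{lemma}\label{fill}
Let $f$ be an integer circulation on the arcs of $Q_k$ with $|f|\le E$, whose sum over the arcs of each direction is zero. Then $f$ is an integer combination of flips with coefficients $O(k^4E)$.
\end{lemma}

\begin{proof}
We may take $E$ to be an integer. We first work modulo functions that agree on opposite arcs. By K\H{o}nig's theorem, $f+E$ is a sum of $2kE$ families of vertex-disjoint directed cycles. View one family as a permutation $\pi$, and write $\pi=\beta\alpha$ with $\alpha,\beta$ involutions. Join the two vertices of each transposition of $\alpha$ or $\beta$ to a common random vertex, correcting coordinates in increasing order. Each edge is used $O(1)$ times in expectation, so we may fix a choice in which each is used $O(k)$ times.

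For each $u$ moved by $\pi$ we obtain a closed walk through $u,\pi u,\alpha u$ of length at most $4k+1$. These walks sum to the family, because the connecting walks cancel. Contract each closed walk to an independent random vertex by overwriting the coordinates in increasing order. This writes it as the sum of the oriented squares it sweeps, each of which is a flip. A square with directions $j<i$ can be swept by $2^j$ edges, each with probability $2^{-j}$. It is thus swept $O(k)$ times in expectation, and $O(k)$ times at most by any one walk. By Chernoff's bound we may assume that every square is swept $O(k^2)$ times.

After subtracting these flips for all the families, we are left with a function of size $O(k^4E)$ that agrees on opposite arcs and has sum zero in each direction. Apply Lemma~\ref{flow} to the edges of each direction and use~\eqref{digon}.
\end{proof}

\section{Routers from rotating squares}\label{sec:router}

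We partition the directions as follows. Let $B=R_1\cup\dots\cup R_4$ with $|R_j|=64pT$, so that $|B|=o(d)$. The remaining set $A$ has odd size. It consists of a set $L$ with $d/q\le|L|\le2d/q$, and of $q$ \emph{blocks} whose common size is divisible by $sn$. Let $K_1$ and $K_2$ each consist of a quarter of the blocks, and let $K_3$ consist of the other half. Put $N=K_3\cup L$.

We write vertices as $(v,b)\in Q_A\times Q_B$, and call the copy of $Q_A$ at $b$ the \emph{layer} $b$. For $a\in\{1,2\}$ let $A_a=A\setminus K_a$, and for $w\in Q_{K_a}$ let $Q(a,w)$ be the $A_a$-fibre of $Q_A$ at $w$. Put $\sigma_{a,i}=0,\frac12,1$ for $i\in K_a,N,K_{3-a}$, respectively.

Regard $Q_{R_j}$ as a product of $32pT$ four-cycles. On a four-cycle consider the two rotations by one step and the two swaps of a pair of opposite vertices. Each of these permutations is realized by paths that use every edge exactly once. A \emph{label} is a choice of one of them in every factor. Given two vertices of $Q_{R_j}$, exactly one label maps the first to the second. A label of $R_{2a-1}$ is \emph{active} if at least a quarter of its factors rotate, and a label of $R_{2a}$ is \emph{active} if more than three quarters do.

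The indices $j=2a-1,2a$ belong to \emph{router} $a$. We shall give every $w\in Q_{K_a}$ a label $\lambda_{2a-1}(w)$, and obtain $\lambda_{2a}(w)$ from it by a fixed bijection that interchanges rotations and swaps. Exactly one of the two is active. We shall also choose \emph{cargoes} $F_j(w,b)\subseteq A_a$, which are empty when $\lambda_j(w)$ is inactive. The elements of a cargo are assigned to distinct \emph{shots} $t\in\{1,\dots,T\}$. A \emph{slot} of type $j$ is the task of joining
\[
(v,b)\quad\text{to}\quad\big(v+F_j(w,b),\,\lambda_j(w)b\big),\qquad\text{where }v\in Q(a,w).
\]
Every vertex is the start of one slot and the end of one slot of each type.

Fix $a$ and $w$, and consider the active label. Give each shot $p$ \emph{chains}, each consisting of eight rotating factors, with no factor used twice. Identify a chain with $\mathbb Z_4^8$, so that the rotations add the generators $\rho_1,\dots,\rho_8$, and put $\rho_9=\rho_1$. Place a token on each vertex and move the tokens in four stages. In stage $k$, for each $u$ of even coordinate sum, the token at $u$ steps along $\rho_{2k}$ and then $\rho_{2k-1}$, while the token at $u+\rho_{2k-1}$ steps along $\rho_{2k}$. They meet, and then the second one steps along $\rho_{2k+1}$.

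After each stage there is again one token on each vertex. Altogether every edge is used once, and every token moves by $\rho_1+\dots+\rho_8$. We are free to exchange two tokens whenever they meet.

Within a shot, run stage 1 on the chains $1,\dots,p$, stage 2 on the chains $p,\dots,1$, and then stages 3 and 4 in the same way. Run the shots in order, and then treat the remaining factors. The trajectory in $Q_B$ that starts at $b$ when no exchanges are made is the \emph{wire} $b$.

Each chain defines an involution of $Q_B$, which swaps $u$ with $u+\rho_5$ for $u$ even. The orbits of the $p$ involutions of a shot are its \emph{pools}; they have size $P$. The orbits of all $pT$ involutions are the \emph{clusters}; they are hypercubes of dimension $pT$. A \emph{cell} consists of $a$, $w$, a shot $t$ and a pool $\Pi$ of that shot. Halfway through shot $t$, exactly $P$ wires lie in $\Pi$. The \emph{demand} $c_i$ of the cell is the number of these whose cargo has the direction $i$ in shot $t$.

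\begin{lemma}\label{router}
Suppose that for all $a,w,t,b$ we are given a family of vertex-disjoint directed cycles in the copy of $Q(a,w)$ in layer $b$, and that all these cycles are edge-disjoint. Suppose that for every cell $(a,w,t,\Pi)$, every arc of $Q(a,w)$ in direction $i$ lies in exactly $c_i$ of the families with $b\in\Pi$. Then all slots can be realized by edge-disjoint trails that use only these cycles and edges with directions in $B$.
\end{lemma}

\begin{proof}
Inactive labels need no argument. For an active label we maintain that, between shots, every wire carries one token at each $v\in Q(a,w)$. Bene\v{s}'s theorem~\cite{Be} says that every permutation of $\{0,1\}^p$ is a product of $2p$ permutations that change only the coordinates $1,\dots,p,p,\dots,1$, respectively. So in the first half of a shot we can arrange the $P$ tokens at $v$ arbitrarily among the layers of their pool, separately for each $v$.

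Send the $c_i$ tokens that need direction $i$ to the layers whose family contains the arc from $v$ to $v+i$. The other tokens go to the layers whose family misses $v$. Now move the tokens one step along the cycles. Afterwards every layer has one token at each $v$. So does every wire, since its tokens have all been translated by the same vector. The second half of the shot can therefore return each token to its wire.
\end{proof}

\section{Routing inside a layer}\label{sec:layer}

Split $L$ evenly into sets $L_0,\dots,L_g$, where $2^g=q^{14}$. The parities of a vertex on $L_1,\dots,L_g$ encode a triple $\psi=(\psi_1,\psi_2,\psi_3)$, in which $\psi_1,\psi_2$ are blocks and $\psi_3\in Q_s$. An edge is \emph{light} if its direction lies in $L$, or in one of the blocks $\psi_1,\psi_2$ of its ends. All other edges are \emph{heavy}.

Split each block $J$ into \emph{bands}, each made of $s$ numbered \emph{groups} of $n$ directions. The $k$th coordinate of $\phi_J(v)\in Q_s$ is the parity of $v$ on the union of the groups of $J$ numbered $k$. Fix an Euler tour of $Q_s$, with sequence of directions $k_1,\dots,k_{sh}$. Each layer will have an \emph{offset} in $Q_A$, which is added to a vertex before $\psi$ or $\phi_J$ is evaluated.

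A \emph{move} crosses a given set of at least $\sqrt d$ directions in uniformly random order, and \emph{claims} the edges it uses. It may be \emph{armed} with three further directions $i,j,k$. In that case, on reaching a vertex $v$ after $\ell$ steps, it crosses $i$ and then $j$. It also claims all twelve edges of the cube at $v$ spanned by $i,j,k$, which we call the \emph{unit} $(v;i,j,k)$. We shall always have $k\in L_0$.

A \emph{segment} is a starting vertex in a layer together with a set of directions from $A$. It is \emph{rich} if it has at least $d/q^{101}$ directions in each $L_l$. We route a rich segment by the following random \emph{rule}. Distribute its directions among $m$ consecutive \emph{pieces}: those outside $L$ independently and uniformly, and those of each $L_l$ by a random equipartition. Within a piece, directions of $L$ are always drawn uniformly from those still available. A \emph{plain} move crosses $\lceil\sqrt d\rceil$ directions of $L_0$. To \emph{steer} to a value of $\psi$ is to make a plain move enlarged by one direction from each $L_l$, $l\ge1$, whose parity is wrong. A piece with direction set $D$ has four phases.
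\begin{enumerate}
\item Choose distinct $i,j\in A$ and $k\in L_0$ at random. If $i,j\in D$ and $k\notin D$, set $i$ and $j$ aside. Make a plain move. If $i,j$ were set aside, steer so that the cube spanned by $i,j,k$ is light, and make a plain move armed with $i,j,k$. (Take $\psi_1,\psi_2$ to be the blocks of $i,j$. If only one of $i,j$ lies in a block, take that block twice.)
\item For each block $J$ in turn, provided $D$ has at least $h+r$ directions in every group of $J$, do the following. Steer to $\psi_3=\phi_J$ and to uniformly random $\psi_1,\psi_2\ne J$. Then make $sh$ \emph{tour steps} in each band of $J$, the $t$th along a uniformly random unused direction of $D$ in group $k_t$.
\item For each block $J$ in turn, steer to $\psi_1=J$ and to uniformly random $\psi_2,\psi_3$. Then make a plain move enlarged by the remaining directions of $D\cap J$.
\item Cross the remaining directions in two moves, of which the second is plain.
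\end{enumerate}
Moves claim only light edges. Tour steps use, and claim, only heavy edges. Since we follow an Euler tour, a heavy edge can be used at only one time (block, band and step), and from only one of its ends. The \emph{load} of an edge is the expected number of claims on it.

\begin{lemma}\label{rule}
The rule has the following properties.
\begin{itemize}
\item[(a)] Call a claim \emph{near} if it is made in the first or last $C_1$ steps of a segment, where $C_1$ is a large constant, and \emph{far} otherwise. A segment makes a far claim on a given edge with probability at most $\delta_0^{10}$. If the expected number of segment ends at each vertex is at most $d^{0.95}$, then near claims contribute at most $d^{-0.01}$ to each load.
\item[(b)] A segment with fixed directions and a uniform start visits a given vertex with probability $\lesssim2^{-|A|}$.
\item[(c)] Suppose that one end of a random segment is uniform, that its directions in $K_a$ are independent of everything else, and that its other directions depend on that end only through its part $w\in Q_{K_a}$. Then the bound in (b) still holds. It improves by a factor $\xi$ on an event that concerns the other directions and has probability at most $\xi$ for every $w$. The piece at that end claims a given edge with probability $O(q^{-15})2^{-|A|}$.
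\item[(d)] Suppose that $M+1$ random segments start at each vertex, with laws that do not depend on the vertex. Suppose that the first $M$ contain the directions outside $L$ independently with probability $(1-\eps)/2M$, that the last contains none of them, and that each contains any given direction of $L$ with probability at most $q^{-40}$. Then light edges have load $O(q^{-3})$, and heavy edges have load $1-1/q+O(q^{-2})$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By symmetry, the $u\ge d/q^{101}$ directions of the segment in $L_0$ are crossed in uniformly random order. So a given vertex at which $k$ of them have been crossed is visited with probability at most $\binom uk^{-1}$. This handles far claims. An edge at distance $k<C_1$ from an end is claimed near that end with probability $O(u^{-k-1})$, and there are $O(d^{k+0.95})$ such ends in expectation.

(b) The sequence of steps outside $L$ does not depend on the start. The steps in $L$ depend on the $L$-part of the start only through $\psi$. Given the former sequence, the position at any step therefore has density at most $q^{14}$ with respect to the uniform distribution.

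(c) Consider the projection of the path to $Q_{K_a}$, relative to $w$. Once we know whether a piece has an armed move, its projection is generated without reference to the directions outside $K_a$. So the projection lies in a random set of $O(d)$ points that is independent of $w$ and of those directions. Sum over $w$, and apply the argument of (b) to the other coordinates. This gives the first two assertions.

For the third, fix the direction $i$ of the edge. It lies in the piece with probability $O(1/m)$. If $i\in K_a$, the projection determines where $i$ is crossed. Otherwise $i$ is crossed at one of $O(q)$ points separating the tours and moves of different blocks, or at a uniformly random point of the projection of a move in phase 3. Units add $O(1/|L_0|)$. Summing over $w$ as before gives $O(q\cdot q^{14}/m)2^{-|A|}$.

(d) The density bound in (b) handles units and edges with directions in $L$. A piece has on average $h+2r+O(1)$ directions in a group, so it skips some block with probability at most $e^{-q}$. At every step the position outside $L$ is uniform, the position in $L$ is uniform given $\psi$, and the directions of a group are interchangeable. Hence a heavy edge has load
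\[
(1-O(e^{-q}))\,\frac{Mm2^s}{n(1-1/q)^2}=1-\frac1q+O(q^{-2}).
\]
A fraction $O(r/h)=O(q^{-4})$ of the steps in $J$ is left to phase 3, where it is spread evenly over a fraction $1/q$ of the edges with directions in $J$.
\end{proof}

A \emph{realization} of a family of moves or segments is a random choice of paths and units for them in which no edge is claimed twice. We require that every edge has the same expected number of uses, and every unit the same expected number of occurrences, as under the rule. Its \emph{counts} are the numbers of steps in a given direction, and of units with given directions, that start in a given $N$-fibre. A \emph{detour} of an edge $uv$ is a path $u,u+k,v+k,v$, where $k\in L_0$ is not the direction of $uv$. Detours of light edges are light.

\begin{lemma}\label{moves}
A family of moves with all loads at most $1/q$ has a realization in which every edge has an unclaimed detour, and in which w.v.h.p.\ all counts are within $O(\delta_0^22^{|N|})$ of their means.
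\end{lemma}

\begin{proof}
Generate an \emph{option} for a move as follows. Sample the move and cut it, at places fixed in advance, into \emph{hops} of between $2\ell$ and $4\ell$ steps, not counting the two armed steps. For each hop list $\ell^4$ random orderings of its directions, called \emph{candidates}, with the armed steps kept in place. Condition on each edge at an end of the hop being claimed by $O(\ell^3)$ candidates, and each other edge by $O(\ell^2)$. This event has positive probability by Chernoff's bound, and by symmetry each candidate remains uniform. A fixed candidate now conflicts with $O(\ell^3)$ candidates of any other hop.

We apply Lemma~\ref{round} twice, each time keeping the expected counts with $\eta=\delta_0^2$. The first application is to $d$ copies of each move. It gives $d$ options per move such that every edge is claimed by at most $3d\ell^4/q$ candidates in all.

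The second application selects one of these options per move. Say that two hops \emph{interact} if two of their candidates conflict. Each listed hop interacts in expectation with $O(\ell^9/q)=o(1)$ selected hops, and with $O(1)$ hops of any one option, because moves are geodesics. So we can ensure that it interacts with $O(\log d)$ selected hops. Similarly, the selected candidates claim in expectation $O(\ell^4|L_0|/q)$ edges on the detours of a given edge, and one option claims $O(\ell^4)$. So we can ensure that some detour is untouched.

Colour the interaction graph properly with $O(\log d)$ colours, and choose candidates one colour at a time. Suppose that each earlier choice was uniformly distributed. These choices block at most a third of the candidates of the current hop, and block any given candidate with probability at most $1/3$. Thus a set $Z$ of candidates contains an unblocked one with probability at least $|Z|/\ell^4$. By the weighted form of Hall's theorem we can choose an unblocked candidate that is uniformly distributed, using only the blocked set and a fresh random seed.

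Each choice depends only on the seeds within distance $O(\log d)$ in the interaction graph. So the hops split into $2^{o(d)}$ classes, within each of which the choices are independent. A count involves $2^{d/2+o(d)}$ hops, so by Hoeffding's inequality this last step changes it by at most $2^{d/3}$ w.v.h.p.
\end{proof}

Call a family of rich segments in a layer \emph{balanced} if light edges have load at most $q^{-2}$ and heavy edges have load between $1-2/q$ and $1-1/(2q)$.

\begin{lemma}\label{layer}
A balanced family has a realization in which the unused edges form a graph of maximum degree at most $\Delta$, every light edge has an unclaimed detour, and w.v.h.p.\ all counts are within $\delta_02^{|N|}$ of their means.
\end{lemma}

\begin{proof}
We reveal the choices of the rule in rounds, and couple the choices of each round by Lemma~\ref{round}. Each piece then follows the rule exactly. We keep track of the conditional loads and, with $\eta=\delta_0^2$, of the conditional means of the counts.

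First reveal the pieces and the direction sets of the moves in phases 1 and 2. A segment still claims any given edge with probability $O(1/r)$. Taking $\eta=r^{-1/2}$, we change the loads by $O(q^{-4}\log d)$.

Next perform the tour steps of all pieces simultaneously, one time after another. At a vertex $v$, the probabilities with which the pieces now at $v$ take the $n$ available edges form a matrix with row sums $1$. Its column sums are conditional loads. As long as these are at most $1$, Birkhoff's theorem gives a random matching of pieces to edges with these probabilities. We apply Lemma~\ref{round} to these matchings, one for each $v$, and then stop tracking the heavy edges whose time has passed.

Let $J$ be the current block. We bound the influence of the matching at $v$ on the later claims on an edge $e$. Claims in phase 4 are unaffected. A claim in phase 3 after its first move has probability at most $d^{-10}$, as in Lemma~\ref{rule}(a). For any other claim, let $k$ be the number of further tour steps in $J$ that precede it. The pieces leave $v$ in different directions, so at most $k+1$ of them can reach the required position in $Q_J$. At least $r$ directions of every group stay unused, so each of them does so with probability at most $\binom{r+k}k^{-1}$. It then claims $e$ with probability at most $1/r$. The influence is therefore at most $\alpha_k=O(2^{-k}/r)+d^{-4}$. Taking $\eta=\sqrt{\alpha_k}$ and summing over $k$ and over the blocks, we see that each load changes by $O(q^{-3}\log d)$ in total. In particular, the column sums stay between $1-5/(2q)$ and $1$.

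Finally reveal the direction sets of the remaining moves, as in the first round, and apply Lemma~\ref{moves}.

Whenever edges are available at $v$, at least $(1-5/(2q))n$ pieces leave $v$. The pieces that arrive at one step are those that leave at the next, except at the ends of a block. So at most $3d/q$ heavy edges at $v$ are unused. There are at most $4d/q$ light edges at $v$.
\end{proof}

\section{Choosing the itineraries}\label{sec:plan}

Fix a pairing of $Q_d$, and place a token on each vertex. An \emph{itinerary} for a token starts at its vertex and consists of $M+1$ consecutive segments, with a slot of type $j$ inserted between segments $2j$ and $2j+1$ for $j=1,\dots,4$. These two segments form \emph{window} $j$. Given the itineraries, let $x_b(e)$ be $1$ minus the expected number of uses, under the rule, of the edge $e$ in layer $b$.

\begin{lemma}\label{plan}
There are labels, cargoes, offsets and itineraries with the following properties.
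\begin{itemize}
\item[(P1)] The itineraries of partners end at the same vertex, every slot occurs exactly once, and the segments in each layer form a balanced family.
\item[(P2)] For every cell $(a,w,t,\Pi)$ and every edge $e$ of $Q(a,w)$ in direction $i$,
\[
\frac{\sigma_{a,i}}{2T}\sum_{b\in\Pi}x_b(e)=c_i+\tilde O(\delta_2P).
\]
\item[(P3)] Let $i,j\in A$ and $k\in L_0$ be distinct. The expected number of units $(v;i,j,k)$ with $v$ in a given $N$-fibre of a layer is $\gtrsim2^{|N|}$. For a cell $(a,w,t,\Pi)$ and a given $v\in Q(a,w)$, their expected number over the layers of $\Pi$ is $\gtrsim P$.
\item[(P4)] For $i\in A_a$ there are even integers
\[
y(b,a,w,i)=\sigma_{a,i}\sum_ex_b(e)+\tilde O(\delta_22^{|A_a|}),
\]
where $e$ runs over the edges of $Q(a,w)$ in direction $i$, that satisfy two identities. Their sum over the layers $b$ of a cluster is $2^{|A_a|}\sum c_i$, summed over the cells of that cluster. Their sum over $a$ and $w$ is $2^{|A|-1}$ minus the number of segments in layer $b$ that contain $i$.
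\end{itemize}
\end{lemma}

The rest of this section proves the lemma. We define a distribution under which these properties nearly hold in expectation, sample from it, and correct the errors.

\subsection*{The ideal law}

For each pair choose a uniform meeting point $z\in Q_d$. A token at $x$ \emph{needs} the directions of $x+z$. Choose also random sets $L_l^*\subseteq L_l$ of size $M\lfloor d/q^{50}\rfloor+\lfloor d/q^{70}\rfloor$, with union $L^*$. Independently for the two tokens, \emph{assign} the directions of $A$ as follows.
\begin{itemize}
\item Split each $L_l^*$ at random, giving $\lfloor d/q^{50}\rfloor$ directions to each of the first $M$ segments and the rest to the last segment.
\item Give each direction of $L\setminus L^*$ to a uniformly random router.
\item Give each $i\notin L$ to router $a$ with probability $\sigma_{a,i}\eps$ (for $a=1,2$), and otherwise to a uniformly random one of the first $M$ segments.
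\end{itemize}
Let $\eps_i$ be the probability that $i$ is assigned to a router. Each segment consists of the needed directions assigned to it. Slot $j$ has the label that maps $x_{R_j}$ to $z_{R_j}$.

The needed directions assigned to router $a$ become the cargo of the last of its two slots that has an active label, with distinct shots chosen at random. We make an \emph{exception} if neither label is active, if there are more than $T$ such directions, or if an independent event of probability $e^{-\sqrt d}$ occurs. We then pick one of the two windows of the router at random, and put each of these directions into a random segment of that window. An exception has probability $O(e^{-\sqrt d})$, even when one label is given.

Finally, choose for each window a random $\iota$-set $I$ of the needed directions of $K_3$ assigned to it, if there are enough. The \emph{data} of the slot are its cargo, with the shots, and the set $I$. Let $p_\lambda$ be the law of the data, given the label $\lambda$ and given that $I$ exists. Its positive values are at least $2^{-o(d)}$.

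We want both tokens of a pair to satisfy the following conditions.
\begin{itemize}
\item[(G1)] Every window is assigned at least $10^{-7}d$ needed directions from each of $K_1,K_2,K_3$.
\item[(G2)] Every segment is assigned at least $d/q^{100}$ needed directions from each $L_l^*$.
\end{itemize}
Failures are rare, but we must check that no pairing can concentrate them in one place. A token \emph{reaches} a vertex if one of its segments has an end there, or is rich and visits it under the rule.

\begin{claim}\label{bad}
The expected number of tokens that reach a given vertex, and whose pair violates \textup{(G1)}, is $2^{-\Omega(d)}$.
\end{claim}

\begin{proof}
By translation invariance and Lemma~\ref{rule}(b), we may discard events of probability $2^{-\Omega(d)}$ that concern only the token's own needs and assignment. So assume that it satisfies (G1), that segment $M$ is assigned at least $d/(8M)$ directions of each $K_k$, and that its last two segments have total length at most $d/M$.

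Call the partner \emph{poor} if it needs fewer than $d/(100M)$ directions of some $K_k$. If the partner is not poor, its independent assignment violates (G1) with probability $2^{-\Omega(d)}$. If the vertex is reached before segment $M$, then the coordinates of $z$ assigned to that segment are still uniform, so the partner is poor with conditional probability $2^{-\Omega(d)}$. Otherwise $z$ is one of at most $2^{d/20}$ vertices within distance $d/M$ of the given one. Each of these is chosen with probability $2^{-d}$ and makes at most $2^{4d/5}$ tokens poor.
\end{proof}

\subsection*{Fixing the routers}

Choose a perfect matching of $Q_{K_a}$ that has $\gtrsim2^{|K_a|}$ edges in every direction. To get one, start from all edges of one direction and switch along greedily chosen disjoint squares. Call matched vertices \emph{twins}. Distribute the pairs of twins equally and at random among the labels $\lambda_{2a-1}$. Choose the offsets independently and uniformly. For each $j$, each $b$ and each pair of twins $w,w'$, choose common data $\theta_j(w,b)=\theta_j(w',b)$ independently from $p_{\lambda_j(w)}$. This determines the cargoes.

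By Chernoff's bounds and~\eqref{bern}, w.v.h.p.\ the following hold. Every cell has
\begin{equation}\label{demand}
c_i=\frac{\sigma_{a,i}\eps_i}{2T}P+\tilde O(\delta_0P).
\end{equation}
For each $j$ and $b$, and each subcube of $Q_{K_a}$ of dimension $k\ge d/\log d$, the fraction of its points with label $\lambda$ and data $\theta$ is
\begin{equation}\label{equi}
(1\pm2^{-k/3})\,2^{-|R_j|}p_\lambda(\theta).
\end{equation}
Among the points with a given label, a fraction $\gtrsim1$ have their twin in any given direction.

Now modify the ideal law in three steps. First condition on (G1). Next, in each window of router $a$, redraw the division of its $K_a$-directions between the two segments. Do this uniformly among the divisions that put the slot at a point $w$ whose label and data are the token's own. Finally, given everything else, condition $z_{L^*}$ on (G2). Call the resulting law $\nu$. It produces genuine itineraries with rich segments.

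By~\eqref{equi}, redrawing window $j$ multiplies probabilities by $(1\pm2^{-\Omega(d)})W_j$, where
\[
W_j=\frac{\mathbf 1[\text{the label $\lambda$ and data $\theta$ of the token agree with those at its slot}]}{2^{-|R_j|}p_\lambda(\theta)}\le2^{o(d)}.
\]
It does not affect the other segments. Under the ideal law weighted by $W_j$, each slot of type $j$ is used once in expectation, and both segments of the window satisfy the hypotheses of Lemma~\ref{rule}(c). By Claim~\ref{bad}, conditioning on (G1) changes expectations by $2^{-\Omega(d)}$ per vertex, even with this weight.

Conditioning on (G2) changes them by at most $e^{-d^{1/3}}$ per vertex. To see this, repeat the proof of Claim~\ref{bad}, using Lemma~\ref{rule}(c) and the last segment, and noting that $W_j$ does not depend on $z_{L^*}$. Now a token is poor if it needs fewer than $d/q^{75}$ directions of some $L_l^*$. The last segment is assigned $\lfloor d/q^{70}\rfloor$ directions of each $L_l^*$. If the vertex is reached in it, then there are at most $\exp(d/q^{68})$ choices for $z$, and each makes an expected fraction at most $\exp(-d/q^{51})$ of the tokens poor.

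We can now compute expectations under $\nu$, starting from the unweighted ideal law. There Lemma~\ref{rule}(d) gives the loads, up to the negligible effect of exceptions. Averaged over the offset, an edge in direction $i$ is used $1-\eps_i$ times, and each unit occurs $\gtrsim1$ times in first segments. The offsets are independent, so~\eqref{bern} gives the same averages over every pool, up to $\tilde O(\delta_0)$. The first piece of an itinerary makes its unit in the $N$-fibre where it starts, so every such fibre has $\gtrsim2^{|N|}$ expected units with any given directions.

With the weight $W_j$, the contribution of window $j$ to a given edge is a sum of terms, each depending on one of the independent data $\theta_j(w,b)$. Its average over the data is the unweighted contribution up to $e^{-d^{1/3}}$, because labels affect the directions of segments only through exceptions. Each term is $\lesssim1$ by Lemma~\ref{rule}(c). So by~\eqref{bern}, sums over pools change by $\tilde O(\delta_0P)$.

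For the load of a single edge we need a finer estimate. By Lemma~\ref{rule}(c), the pieces next to the slots contribute $O(q^{-15})$ in all. Any other piece of the window is separated from the slot by a random set of $K_a$-directions, which takes each value with probability at most $e^{-\sqrt d}$. For these pieces each term is therefore at most $e^{-d^{1/3}}$, and~\eqref{bern} applies.

We may thus fix the labels, offsets and data so that the expected loads under $\nu$ are as in Lemma~\ref{rule}(d). By~\eqref{demand}, (P2) and (P3) also hold in expectation, with $\delta_0$ in place of $\delta_2$. It follows that the expectations of $\sigma_{a,i}\sum_ex_b(e)$ satisfy the first identity of (P4) up to $\tilde O(\delta_02^{|A_a|})$ per layer. Spread this error evenly over each cluster and round to even integers. This defines numbers $y(b,a,w,i)$ that satisfy the first identity exactly.

\subsection*{Sampling}

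Consider the slots of type $j$ that start in layer $b$ above $w$, with cargo $F$ and set $I$. They form a copy of $Q(a,w)$. Call its $I$-fibres \emph{stations} and its $(A_a\setminus F)$-fibres \emph{classes}. The class of a token does not depend on $z_{L^*}$. So for some constant $\gamma>0$, the expected number of tokens in a class is within $2^{|A_a|-3\gamma d}$ of its size. We take $\gamma$ small.

A pair is \emph{idle} in direction $i$ if its vertices agree in that coordinate. The number of such pairs is even, since there are equally many in the two halves of the cube.

Each pair independently receives at most one \emph{mark}, which permits a later change. The parameters of a mark are chosen uniformly.
\begin{itemize}
\item A \emph{jump}, with probability $2^{-\gamma d}$, names a token, a slot, and a set $U\subseteq K_a$ with $|U|\le d/\log d+2$. It moves the directions of $U$ to the other side of the slot, and adopts the data at $w+U$. Released directions join the following segment. It is allowed if the label at $w+U$ is the same, and if $U$ and the new data use only directions of the window or the old cargo, none of them in $L^*$.
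\item A \emph{toggle}, with probability $\delta_1$, names $i\in A$ and changes $z_i$, by adding $i$ to or removing it from segment $M$ of both tokens. It is allowed if neither token needs $i$, or if both have it in segment $M$.
\item An \emph{early shift}, with probability $\delta_1$, or a \emph{late shift}, with probability $\delta_2$, names a token, a slot and a direction $i$. It moves $i$ to the other side of the slot, and is allowed if $i\notin I$ is a direction of the window.
\end{itemize}

For now we leave undecided on which side of its slot each direction of $I$ lies, and average over this choice. We follow these sums over the pairs: the far loads, the expected numbers of uses and units in (P2)--(P4), the number of tokens in each station, and the number of segment ends at each vertex other than those at slots.

For each of these sums and each kind of mark we also follow its \emph{disturbance}. This is the total contribution of the pairs with such a mark, counted both before and after the change. Its mean is $\lesssim\delta_1$ or $\lesssim\delta_2$ per vertex involved, because Lemma~\ref{rule}(b),(c) still apply after a fixed direction is added or removed. For jumps we take the maximum over all values of $z_{L^*}$. There are $2^{o(d)}$ possible changes to a segment and $W_j\le2^{o(d)}$, so by Lemma~\ref{rule}(b) the mean is $2^{-\Omega(d)}$ per vertex. Lastly, we follow the number of tokens in each class, the number of idle pairs that need each direction, and the numbers of allowed marks used in the corrections below. We sample in three rounds.

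\emph{Round 1: the coordinates $z_B$.} The pairing projects to a $2^{|A|}$-regular multigraph on $Q_B$. As in~\cite{GMM}, split it into $2$-factors by Petersen's theorem. Group these into batches of $2^{|B|}$, and give the factors of each batch the values of $z_B$ in an independent random order. Then for every $j$, $b$ and label, the numbers of tokens and of slots are exactly equal. First segments do not depend on $z_B$. Given $z_B$, a token reaches a given vertex after its first segment with probability $2^{-\Omega(d)}$. A batch has $2^{o(d)}$ pairs, so by~\eqref{bern} we may fix this round while changing all means by $2^{-\Omega(d)}$ per vertex.

\emph{Round 2: all else except $z_{L^*}$.} Call $i\in A$ \emph{scarce} if fewer than $\delta_0^{-3}$ pairs are idle in it, and call such pairs \emph{special}. Sample the pairs and their marks independently, revealing $z_{L^*}$ only for special pairs. By~\eqref{bern}, w.v.h.p.\ all conditional means stay close to their means. Apart from starting points, each pair puts an end at a given vertex with probability at most $\exp(-d/q^{71})$. So w.v.h.p.\ the $d^{O(1)}$ special pairs put $O(d^{0.9})$ ends at each vertex.

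We also require that, in each scarce direction, exactly half of the idle pairs need it. Under the ideal law this event has probability $e^{-O(d\log d)}$. Conditioning on it does not change the law of any one pair, so with conditional probability at least $1/2$ all special pairs satisfy (G1) and (G2). Hence the event has probability $e^{-O(d\log d)}$ under $\nu$ too. This exceeds our failure probability, so we can fix an outcome with all these properties.

\emph{Round 3: the remaining $z_{L^*}$.} The numbers of tokens in classes, and all the quantities concerning jumps, are already determined. A pair contributes $d^{O(1)}$ in total to the others, so Lemma~\ref{round} applies to them. We take $\eta=1$ for the numbers of ends and $\eta=\delta_0$ otherwise, and we scale the far loads by $\delta_0^{-10}$.

After the three rounds, the far loads, the sums in (P2)--(P4) and the numbers of tokens in stations are within $\tilde O(\delta_0)$ per vertex of their means. The errors in classes are at most $2^{|A_a|-2\gamma d}$.

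\subsection*{Corrections}

\emph{(i) Directions.} If $i$ is not scarce, a fraction $\frac12+\tilde O(\delta_0)$ of its idle pairs need it. A fraction $\gtrsim\delta_1$ have an allowed toggle adding $i$, and a fraction $\gtrsim\delta_1$ have one removing it. So we can make the first fraction exactly $\frac12$. Now every direction of $A$ is needed by exactly $2^{d-1}$ tokens.

\emph{(ii) Classes.} Fix $j$, $b$ and a label. Partition $Q_{K_a}$ into parallel subcubes of dimension $\lceil d/\log d\rceil$. By~\eqref{equi}, each contains a point with this label and an empty cargo. Choose one as its \emph{root}; the slots above a root form a single class. Send the error of each class to the root of its subcube, and then apply Lemma~\ref{flow} to the roots. The total error is zero by Round 1.

Each transfer involves at most $2^{|A_a|-2\gamma d+o(d)}$ tokens. The jump for a given transfer is allowed for a fraction $2^{-o(d)}$ of the tokens; when it leaves a root, an exception can supply the new cargo. So $2^{|A_a|-\gamma d-o(d)}$ suitable jumps are available, and we can give every class exactly the right number of tokens.

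\emph{(iii) Stations.} The stations of a class form a hypercube, and their errors are $\tilde O(\delta_02^\iota)$. Each has $\gtrsim\delta_12^\iota$ allowed early shifts in each direction of $A_a\setminus(F\cup I)$. By Lemma~\ref{flow} we can give every station exactly $2^\iota$ tokens.

\emph{(iv) Slots.} In each station, fix a bijection from its tokens to its slots and compose it with an independent uniform translation of $Q_I$. This decides the sides of the directions in $I$, with the correct law for each token. Every slot now occurs exactly once. A segment depends on at most one translation, and a translation affects $2^\iota$ tokens. So by~\eqref{bern} our sums change by $\tilde O(\delta_0)$ per vertex.

Let $b,b'$ be layers that differ only in $R_j$, and let $i\in A$. A fraction $\gtrsim1$ of the stations of type $j$ leading from $b$ to $b'$ can be paired off by translation along $i$, with equal data and with $i\notin F\cup I$. For $i\in K_a$ this is the purpose of the twins. Each such station has $\gtrsim\delta_22^\iota$ tokens that have $i$ in segment $2j$ and a late shift for it. So w.v.h.p.\ there are $\gtrsim\delta_2^22^{|A|-|R_j|}$ pairs of such tokens whose slots differ by $i$. Shifting both tokens of such a pair exchanges their slots, and transfers two occurrences of $i$ from layer $b$ to layer $b'$.

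\emph{(v) Layers.} Fix $i$, and let $g(b)$ be the error in the second identity of (P4). The disturbances so far give $g(b)=\tilde O(\delta_12^{|A|})$. Every vertex is an end of an odd number of segments: one starts an itinerary, eight meet slots, and the others come in pairs. So an even number of segments in each layer contain $i$, and $g(b)$ is even. The sum of $y(b,a,w,i)$ over all $b,a,w$ is the number of tokens with $i$ in a cargo, so (i) gives $\sum_bg(b)=0$.

Averaging $g$ over $R_1,\dots,R_4$ in turn cancels it, by a flow that carries $\tilde O(\delta_12^{|A|-|R_j|})$ between any two layers differing only in $R_j$. Round this flow to even integers and carry it out by the exchanges from (iv).

In all, the corrections change the sums we follow by $\tilde O(\delta_2)$ per vertex, and they leave $O(d^{0.9})$ segment ends at each vertex. By Lemma~\ref{rule}(a), near claims are negligible both now and in expectation, so every layer is balanced. This proves Lemma~\ref{plan}.\qed

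\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Take the itineraries of Lemma~\ref{plan}, and apply Lemma~\ref{layer} independently in each layer. Let $Y_b$ be the graph of unused edges in layer $b$. Every vertex is an end of an odd number of segments and $|A|$ is odd, so all degrees of $Y_b$ are even. We shall turn these graphs into the cycles required by Lemma~\ref{router}.

A unit $(v;i,j,k)$ contains two cycles of $Y_b$ that we shall use. Its \emph{square} is the face $v+k+\{0,i,i+j,j\}$, and its \emph{hexagon} is
\[
v,\quad v+j,\quad v+i+j,\quad v+i+j+k,\quad v+i+k,\quad v+k .
\]
To \emph{flip} the unit is to reroute its path through $v+j$ and its hexagon through $v+i$. This keeps the ends of the path. If the hexagon is oriented as displayed, it changes by $\partial(v;i,j)$. Moving a hexagon with directions $i,j,k$ from one family of cycles to another, and a square with directions $j,k\in L_0$ the opposite way, transfers two edges of direction $i$ and has no net effect on other directions. We call this a \emph{trade}.

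Independently, each unit selects its square or its hexagon as \emph{its cycle}. It is also coloured red with probability $\delta_3$, blue with probability $\delta_4$, and white otherwise. Steps 1 and 2 below take place independently in the different layers, and all the estimates hold w.v.h.p.

\medskip\noindent\emph{Step 1: dividing the edges between the routers.}
Fix $b$. By (P3), each $N$-fibre has $\gtrsim\delta_32^{|N|}$ red units with any given directions. Project $Y_b$ to a multigraph on $Q_{K_1\cup K_2}$. The edges of odd multiplicity form a graph with even degrees, which is a sum modulo $2$ of distinct squares. Flip one red unit above each of these squares. All multiplicities are now even.

For $i\in K_{3-a}$, the number of edges of $Y_b$ in direction $i$ in $Q(a,w)$ is now even. By (P4) it differs from $y(b,a,w,i)$ by $\tilde O(\delta_22^{|A_a|})$, and these errors sum to zero over $w$. By~\eqref{digon}, two flips transfer two such edges between neighbouring values of $w$ and change nothing else in the projection. Apply Lemma~\ref{flow}, and spread the flips evenly over the $N$-fibres. This removes all these errors.

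We split $Y_b$ into $Y_b^1$ and $Y_b^2$. Edges with directions in $K_{3-a}$ go to $Y_b^a$. In an $N$-fibre the light edges form a connected spanning graph. So do the unclaimed light edges, thanks to the detours. The fibre meets an even number of edges of $Y_b$ with directions in $K_2$. Hence the edges of $Y_b$ inside it can be divided so that $Y_b^1$, and with it $Y_b^2$, has even degrees there. Choose such a division uniformly at random.

Any set of edges whose deletion leaves $Y_b$ connected on the fibre is then divided by independent fair coins. This applies to all the edges of units together. It also applies to any set of edges at mutual distance at least $4$, and the edges can be partitioned into $\lesssim1$ such sets. So each edge of $Y_b$ in direction $i$ lies in $Y_b^a$ with probability $\sigma_{a,i}$. Moreover, for $i\in N$ the number of such edges of $Y_b^a$ in $Q(a,w)$ exceeds $y(b,a,w,i)$ by an even number $g_a(w)=\tilde O(\delta_22^{|A_a|})$.

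By (P4), $\sum g_1=-\sum g_2$; call this number $G$. Put $\kappa=2^{|K_1|}=2^{|K_2|}$. Transferring $(g_1(w_1)-g_2(w_2))/\kappa-G/\kappa^2$ edges from $Y_b^1$ to $Y_b^2$ in the fibre at $(w_1,w_2)$ would remove all the errors. Round this flow to even integers, and carry it out by trades of unused red units. Now $Y_b^a$ has exactly $y(b,a,w,i)$ edges of direction $i$ in $Q(a,w)$, for every $i\in A_a$.

\medskip\noindent\emph{Step 2: dividing the edges among the shots.}
Fix $b,a,w$. Call a blue or white unit \emph{live} if it lies in $Q(a,w)$ and its cycle lies in $Y_b^a$. Remove the cycles of the live units. What remains of $Y_b^a$ in $Q(a,w)$ has even degrees, all at most $\Delta$. By Petersen's theorem it splits into $T/2$ families of vertex-disjoint cycles, some possibly empty.

We put the removed cycles into $T/2$ further families. Give each live unit a first and a second family among these, so that units with a common vertex have no family in common, and put its cycle in the first. A unit meets at most $8\Delta$ others, so any partial assignment extends greedily. We start from a greedily chosen vertex-disjoint set of blue units. In this way every combination of directions, type of cycle and ordered pair of distinct families occurs for $\gtrsim\delta_42^{|A_a|}$ blue units.

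Orient all cycles at random, and assign the $T$ families to the shots by a uniformly random bijection. A shot is \emph{open} in layer $b$ if it receives one of the last $T/2$ families.

For a cell $(a,w,t,\Pi)$ and an arc $e$ of $Q(a,w)$ in direction $i$, let $f(e)+c_i$ be the number of layers in $\Pi$ whose family for shot $t$ contains $e$. Then $f$ is a circulation, and our aim is to make it zero. An edge lies in a red unit with probability at most $\delta_3$. So layer $b$ contributes with probability $\sigma_{a,i}x_b(e)/(2T)+O(\delta_3)$. The layers are independent, and therefore (P2) and~\eqref{bern} give
\[
f(e)=\tilde O(\delta_3P).
\]
In the same way, each edge lies in a blue unit in $\lesssim\delta_4P$ layers of $\Pi$. By (P3), for every flip $\partial(v;i,j)$ of $Q(a,w)$ there are $\gtrsim P$ layers of $\Pi$ with a live white unit $(v;i,j,k)$ whose hexagon lies in shot $t$ with the displayed orientation.

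\medskip\noindent\emph{Step 3: correcting the totals in each direction.}
Fix a cluster and a direction $i$. In each of its cells, the sum of $f$ over the arcs of direction $i$ is even and is $\tilde O(\delta_3P2^{|A_a|})$. By Step 1 and (P4), these sums add up to zero. If two shots are open in a layer, we can trade between their cells through that layer, by moving the cycles of blue units to their second families. This can be done $\gtrsim\delta_42^{|A_a|}$ times.

Each cell of a shot $t\ne1$ has at least $P/30$ layers in which both $1$ and $t$ are open. Send its error to the cells of shot $1$, divided equally among these layers. The errors of those cells remain $\tilde O(\delta_3P2^{|A_a|})$.

The cells of shot $1$ form a hypercube, in which neighbours differ by an involution $\tau$ of some shot $t\ne1$. Such a cell has at least $P/30$ layers $b$ for which $1$ and $t$ are open in both $b$ and $\tau b$. These two layers lie in the same cell of shot $t$, so they link the two neighbours. Apply Lemma~\ref{flow}, in its real form, and divide the flow equally among the links.

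We have found a flow that cancels all the errors and carries $\tilde O(\delta_32^{|A_a|})$ through each layer. Round it to even integers and carry it out by trades. Do this for all clusters and directions.

\medskip\noindent\emph{Step 4: correcting each arc.}
In every cell, $f$ is now an integer circulation with sum zero in each direction. Only cycles of blue units have moved, so $f=\tilde O(\delta_4P)$. By Lemma~\ref{fill}, $-f$ is a sum of flips, each taken $\lesssim\delta_4P$ times. There are $\gtrsim P$ white units available for each flip, so we can make $f=0$. Every family remains vertex-disjoint, because each unit reserved all eight of its vertices in both of its families.

Lemma~\ref{router} now realizes all the slots by trails that are edge-disjoint from each other and from the paths of the segments. By (P1), the itineraries become edge-disjoint trails, and those of two partners end at the same vertex. Their union contains a path between the partners. This completes the proof.\qed

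\section{Final remarks and open problems}\label{sec:final}

We have not tried to estimate $d_0$, and the value our proof gives is enormous. Conjecture~\ref{conj} remains open for the finitely many odd $d$ with $5\le d<d_0$.

Suppose that $d$ is even. Paths joining $k$ antipodal pairs use at least $kd$ edges, and they leave an edge unused at each of their $2k$ ends. Hence $k\le\frac d{d+1}2^{d-1}$.

\begin{question}
For even $d$, can any $(1-O(1/d))2^{d-1}$ disjoint pairs of vertices of $Q_d$ be joined by edge-disjoint paths?
\end{question}

Szymanski~\cite{Sz} conjectured that every permutation of $Q_d$ can be routed along arc-disjoint paths when each edge is replaced by two opposite arcs. Step 1 of Section~\ref{sec:proof} relies on the graph being undirected, since it controls only the parities of the degrees.

\begin{question}
Can the routers be adapted to prove Szymanski's conjecture for large $d$?
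\end{question}

\end{document}
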